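# Taylor's magnetostrophic system with a magnetic field of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Taylor's inviscid, inertia-free model of the geodynamo has a unique smooth solution for a short time on the three-dimensional torus. The initial magnetic field may be of any size, provided that it satisfies Taylor's constraint and a natural stability condition. The solution is the limit of suitably prepared viscous solutions as the Ekman number tends to zero. Eliminating the velocity gives an equation of third order, which magnetic diffusion does not control. We recover the lost derivative by measuring changes of the field against measure-preserving displacements of the fluid.

## 1. Introduction

In the liquid core of the Earth, inertia and viscosity are smaller than the Coriolis force by many orders of magnitude. Taylor [12] proposed in 1963 to drop both. The momentum equation then becomes a balance of forces. It can be solved for the velocity only if the magnetic field satisfies a constraint, and it leaves the geostrophic part of the velocity undetermined. Taylor showed formally that this part is fixed by requiring the constraint to persist in time.

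The resulting system is the basic asymptotic model of the geodynamo. Axisymmetric solutions were computed by Wu and Roberts [13] and by Li, Jackson and Livermore [9]. The determination of the geostrophic flow in three dimensions is discussed by Hardy *et al.* [8], and the approach to Taylor's regime in a plane layer by Rotvig and Jones [10].

The mathematical study was begun by Gallagher and Gérard-Varet [7]. They observed that the system is of third order in the magnetic field, and that the energy estimate for its linearization contains a term as strong as the diffusion. By a normal form argument they proved well-posedness, on the torus, of the linearization at a class of fields depending only on the vertical variable. The nonlinear problem was left open, and we know of no existence theorem for it. The magneto-geostrophic equation studied in [5] is a different reduction, in which the field is linearized about a uniform one.

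Here we prove local well-posedness of the nonlinear system in the periodic setting, with no smallness assumption. A similar difficulty arises in the work of Cheng, Cullen and Feldman [2] on the semi-geostrophic system with variable Coriolis parameter (see Silini [11] for a later Eulerian treatment). There too a balance condition determines the velocity through an elliptic equation, and a derivative is lost. They describe each time step by a measure-preserving map, find a quantity which this map nearly conserves, and recover spatial regularity from it by means of a stability condition.

We also use Lagrangian displacements, in infinitesimal form, and in Section 4 we adapt their construction of maps to produce initial data. Our nearly conserved quantity is built from the second variation of the magnetic energy, whose symmetry is classical [1, 6]. Estimating time derivatives first and space derivatives afterwards is familiar from free boundary problems [3]. The recovery of space derivatives needs a new multiplier identity, because the system is not elliptic in the usual sense.

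We do not treat spherical geometry or the limit of vanishing inertia.

## 2. Formulation of the problem and main results

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $x=(x',z)$ and $e=(0,0,1)$. For a vector field $v$ we write
$$v'=(v_1,v_2),\qquad \bar v=\int_0^1v\,dz,\qquad \tilde v=v-\bar v .$$
Repeated indices are summed over $1,2$. After scaling, Taylor's system for the velocity $u$, the pressure $p$ and the magnetic field $B$ is
$$e\times u+\nabla p=\operatorname{curl}B\times B+f,\tag{2.1}$$
$$\partial_tB=\operatorname{curl}(u\times B)+\Delta B,\tag{2.2}$$
$$\operatorname{div}u=\operatorname{div}B=0,\qquad \int_{\mathbb T^3}u\,dx=0.\tag{2.3}$$
The force $f(t,x)$ is given and smooth, with $\bar f=0$. This holds for buoyancy in a plane layer, see Section 9. The last condition in (2.3) removes uniform vertical translations.

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of $L^2$, and by $\|\cdot\|_s$ the norm of $H^s$. Let $V$ be the space of smooth divergence-free fields with mean zero, and $\mathbb P$ the orthogonal projection onto its closure in $L^2$. The *geostrophic* fields are those in $V_g=\{\xi\in V:\partial_z\xi=0\}$.

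For $\xi\in V_g$ the field $e\times\xi$ is a gradient. Hence (2.1) forces *Taylor's constraint*
$$\overline{B\cdot\nabla B}=\nabla\pi\quad\text{for some function }\pi(x').\tag{2.4}$$
A smooth divergence-free field satisfying (2.4) is called a *Taylor state*. We call a divergence-free field $B$ *stable with constant $c_0>0$* if
$$W(\xi):=\|B\cdot\nabla\xi\|^2-(B\cdot\nabla B,\ \xi\cdot\nabla\xi)\ \ge\ c_0\|\nabla\xi\|^2\qquad\text{for all }\xi\in V_g.\tag{2.5}$$
This is the energy principle of [1], restricted to the displacements which the Coriolis force does not resist.

**Theorem 2.1.** *Let $B_0$ be a Taylor state which is stable with constant $c_0$. Then there are $T>0$ and a solution $(B,u,p)\in C^\infty([0,T]\times\mathbb T^3)$ of (2.1)–(2.3) with $B(0)=B_0$, such that each $B(t)$ is stable with constant $c_0/2$. The time $T$ depends only on $c_0$ and on bounds for a fixed finite number of derivatives of $B_0$ and $f$. Any smooth solution with initial field $B_0$ has the same $B$ and $u$ on the common interval of existence.*

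Continuous dependence on the data is proved in Proposition 8.1. The second result concerns the viscous system with Ekman number $E>0$, in which (2.1) is replaced by
$$e\times u+\nabla p=\operatorname{curl}B\times B+f+E\Delta u.\tag{2.6}$$

**Theorem 2.2.** *In the setting of Theorem 2.1 there are divergence-free fields $B_0^E$, equal to $B_0+O(E)$ in every $H^s$, with the following property. For small $E$, the solution $(B^E,u^E)$ of (2.6), (2.2), (2.3) with initial field $B_0^E$ exists on $[0,T]$. It converges to $(B,u)$ in $C^\infty([0,T]\times\mathbb T^3)$ as $E\to0$, and*
$$\sup_{[0,T]}\big(\|B^E-B\|_3+\|u^E-u\|_1\big)\le CE .$$

The hypotheses do not restrict the amplitude: if $B_0$ is a stable Taylor state, so is $\lambda B_0$ for all $\lambda\ne0$. With
$$G=\overline{B'\otimes B'},$$
a Taylor state satisfies
$$W(\xi)=\int\big(G^{ij}\partial_i\xi\cdot\partial_j\xi+\pi\,\partial_i\xi_j\,\partial_j\xi_i\big)\,dx',\qquad \xi\in V_g .$$
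Since $\int\partial_i\xi_j\partial_j\xi_i=0$, the pointwise condition $G\ge(c_0+\frac12\operatorname{osc}\pi)I$ implies (2.5). For example, $(\beta_1(z),\beta_2(z),0)$ is a stable Taylor state whenever $\beta_1,\beta_2$ are linearly independent. Section 4 produces fully three-dimensional examples near any given one.

To explain the difficulty we introduce some more notation. For divergence-free fields put
$$[a,c]=a\cdot\nabla c-c\cdot\nabla a=\operatorname{curl}(c\times a),\qquad N(a,c)=\mathbb P(a\cdot\nabla c+c\cdot\nabla a).$$
For $v\in V$ and $0\le E\le1$ let $A_Ev=\mathbb P(e\times v)-E\Delta v$. Both systems then read
$$A_Eu=\mathbb P(B\cdot\nabla B+f),\qquad \partial_tB=[B,u]+\Delta B,\qquad u\in V,\tag{2.7}$$
with $E=0$ for Taylor's system. On the Fourier mode $e^{2\pi i\kappa\cdot x}$, the operator $A_0$ is the skew map $\hat v\mapsto\kappa_3|\kappa|^{-2}\kappa\times\hat v$. It follows that
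$$(A_Ev,v)=E\|\nabla v\|^2,\qquad \operatorname{curl}A_Ev=-\partial_zv-E\Delta\operatorname{curl}v,\tag{2.8}$$
$$\|\tilde v\|_s\le C\|\partial_zv\|_s\le C\|A_Ev\|_{s+1},\qquad E\|v\|_{s+2}\le C\|A_Ev\|_s .\tag{2.9}$$
Moreover $A_0$ vanishes on $V_g$ and is a bijection of $\{v\in V:\bar v=0\}$.

The obvious approach is to eliminate $u$. For $E=0$, the first equation in (2.7) gives $\tilde u$, with a loss of two derivatives of $B$. Differentiating (2.4) in time gives an elliptic equation for $\bar u$, whose solution is no smoother than $\tilde u$. Thus $[B,u]$ is of third order in $B$. Its leading part cancels in the $H^s$ energy estimate, but terms of size $|B||\nabla B||\nabla^{s+1}B|^2$ remain. Diffusion absorbs them only when the field is weak.

The paper is organized as follows. Section 3 describes the effect of a displacement on the field, and Section 4 constructs Taylor states by measure-preserving maps. Section 5 sets up the viscous approximations. Section 6 contains the two main estimates, and Section 7 applies them and passes to the limit. Uniqueness is proved in Section 8, and Section 9 treats the plane layer.

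## 3. Displacements in Lagrangian coordinates

A measure-preserving diffeomorphism $\Phi$ carries a frozen field $B$ to the field $\Phi_*B$ defined by $(\Phi_*B)\circ\Phi=B\cdot\nabla\Phi$. Hence
$$\|\Phi_*B\|^2=\int|B\cdot\nabla\Phi|^2\,dx.\tag{3.1}$$
If $\Phi_\tau$ is the flow of $\xi\in V$, then $B_\tau=\Phi_{\tau*}B$ solves $\partial_\tau B_\tau=[B_\tau,\xi]$. So in a time step $\delta t$, equation (2.2) displaces the field by a map close to $\mathrm{id}+u\,\delta t$ and adds the resistive correction $\delta t\,\Delta B$. We shall split the highest time derivative of $B$ in the same way.

For a smooth divergence-free field $B$ define
$$J=\operatorname{curl}B,\qquad F=\mathbb P(B\cdot\nabla B),\qquad q(\xi,\eta)=\big(B,[[B,\xi],\eta]\big).$$
Taylor's constraint says that $\bar F=0$.

**Lemma 3.1.** *Let $\xi,\eta\in V$, and let $a$ be smooth and divergence-free. Then*
$$(\eta,N(B,a))=-(a,[B,\eta])-(B,[a,\eta]),\qquad (B,[a,\eta])=(J,\eta\times a),\tag{3.2}$$
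$$W(\xi)=\|[B,\xi]\|^2+q(\xi,\xi),\tag{3.3}$$
$$q(\xi,\eta)-q(\eta,\xi)=-(F,[\xi,\eta])=(\operatorname{curl}F,\xi\times\eta).\tag{3.4}$$

*Proof.* The identities (3.2) follow by integration by parts.

Both sides of (3.3) equal the second derivative of $\frac12\|B_\tau\|^2$ at $\tau=0$. For the right side use $\partial_\tau B_\tau=[B_\tau,\xi]$. For the left side use (3.1) with $\Phi_\tau=\mathrm{id}+\tau\xi+\frac12\tau^2\xi\cdot\nabla\xi+O(\tau^3)$.

By the Jacobi identity, $[[B,\xi],\eta]-[[B,\eta],\xi]=[B,[\xi,\eta]]$. Pair this with $B$ and use $(B,[B,\zeta])=-(F,\zeta)$ for $\zeta=[\xi,\eta]$. This gives (3.4). ∎

Thus $q$ is a form of first order whose antisymmetric part is of order zero.

**Lemma 3.2.** *Let $B$ be stable with constant $c_0$. Then $G\ge c_0I$, and*
$$L\xi=-\overline{N(B,[B,\xi])}$$
*is a bijection of $V_g$. For integers $s\ge0$ we have $\|\xi\|_{s+1}\le C\|L\xi\|_{s-1}$, where $C$ depends on $s$, $c_0$ and finitely many derivatives of $B$.*

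*Proof.* For $\xi=\chi(x')e$ with $\chi$ of mean zero, $W(\xi)=\int G^{ij}\partial_i\chi\,\partial_j\chi$. Localized, rapidly oscillating $\chi$ give $G\ge c_0I$.

By (3.2), $(L\xi,\eta)=([B,\xi],[B,\eta])+q(\xi,\eta)$ for $\xi,\eta\in V_g$. This form is coercive on the $H^1$ closure of $V_g$, by (3.3) and (2.5). The Lax–Milgram lemma gives a unique weak solution. The space is invariant under translations and the coefficients are smooth, so difference quotients give the higher estimates. ∎

It is clear from (2.5) that stability persists, with a slightly smaller constant, under small $C^1$ perturbations of $B$.

## 4. Construction of maps

The next result shows that admissible data are plentiful. As in [2], balance is restored by a measure-preserving map, obtained from the implicit function theorem.

**Proposition 4.1.** *Let $B_0$ be a stable Taylor state. For every smooth divergence-free $\hat B$ close enough to $B_0$ in $H^5$, there is a smooth measure-preserving diffeomorphism $\Phi(x)=x+\xi(x')$ such that $\Phi_*\hat B$ is a stable Taylor state.*

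*Proof.* Let $\varphi=\mathrm{id}+\xi'$ and $B=\Phi_*\hat B$. Then $(B\cdot\nabla B)\circ\Phi=\hat B\cdot\nabla(\hat B+\hat B\cdot\nabla\xi)$, and $\Phi$ maps vertical lines to vertical lines by translations. Writing $\varpi=\pi\circ\varphi$, we see that it suffices to solve
$$\partial_i(\hat G^{ij}\partial_j\xi)+\overline{\hat B\cdot\nabla\hat B}-\big(\operatorname{cof}(D\varphi)\nabla\varpi,\,0\big)=0,\qquad \det D\varphi-1=0,\tag{4.1}$$
where $\hat G=\overline{\hat B'\otimes\hat B'}$.

The left sides have mean zero, by the Piola identity. They define a polynomial map of $\hat B\in H^5$ and $(\xi,\varpi)\in H^4\times H^3$ into $H^2\times H^3$, where all functions on $\mathbb T^2$ are taken with mean zero. This map vanishes at $(B_0,0,\pi_0)$, with $\pi_0$ given by (2.4). Its derivative there in $(\xi,\varpi)$ is the operator of Stokes type
$$(\xi,\varpi)\mapsto\Big(\partial_i(G^{ij}\partial_j\xi)-\big(\operatorname{cof}(D\xi')\nabla\pi_0+\nabla\varpi,\,0\big),\ \operatorname{div}\xi'\Big).$$

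If $\operatorname{div}\xi'=0$, then $\operatorname{cof}(D\xi')=-(D\xi')^T$, and the first component paired with $\xi$ equals $-W(\xi)$. A nonzero divergence is removed by subtracting a gradient. So the derivative is an isomorphism, by the argument of Lemma 3.2, and the implicit function theorem gives a solution with $\xi$ small in $H^4\subset C^2$. Then $\Phi$ is a diffeomorphism, and $B$ is $C^1$ close to $B_0$, hence stable.

Smoothness follows as in [4]. The solution depends smoothly on $\hat B$, and by local uniqueness it commutes with small horizontal translations. Hence the translates of $\xi$ depend smoothly in $H^4$ on the translation, and $\xi\in C^\infty$. ∎

## 5. Construction of approximate solutions

Let $E>0$. By (2.9), substituting $u=A_E^{-1}\mathbb P(B\cdot\nabla B+f)$ turns (2.7) into a semilinear heat equation. For $s\ge2$ its nonlinearity is a polynomial map from $H^s$ to $H^{s-1}$, and it grows at most linearly in $\|B\|_s$ when $\|B\|_2$ is bounded. So smooth data give a unique smooth solution, which persists as long as $\|B\|_2$ stays bounded. We now choose the data so that no initial layer forms.

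**Lemma 5.1.** *Let $B_0$ be a stable Taylor state. There are divergence-free fields $B_0^E$, equal to $B_0+O(E)$ in every $H^s$, such that all $\partial_t^jB^E(0)$ and $\partial_t^ju^E(0)$ converge in $C^\infty$ as $E\to0$. Each norm of these limits is bounded in terms of $c_0$ and finitely many derivatives of $B_0$ and $f$.*

*Proof.* We first solve (2.7) in formal power series
$$B=\sum B_{jn}t^jE^n,\qquad u=\sum u_{jn}t^jE^n,\qquad B_{00}=B_0 .$$
The equations for the coefficients have the form
$$A_0u_{jn}=R_{jn},\qquad (j+1)B_{j+1,n}=[B_0,u_{jn}]+r'_{jn}.$$
Here $R_{00}=\mathbb P(B_0\cdot\nabla B_0+f(0))$, and otherwise $R_{jn}=N(B_0,B_{jn})+r_{jn}$. Apart from $f$ and coefficients of lower order in $E$, the term $r_{jn}$ involves only the $B_{in}$ with $i<j$. Similarly, $r'_{jn}$ involves only the $B_{in}$ with $i\le j$ and the $u_{in}$ with $i<j$.

We argue by induction on $n$, and for fixed $n$ on $j$. We have $\bar R_{00}=0$ by (2.4). For $n\ge1$ put $B_{0n}=[B_0,\zeta]$ with $L\zeta=\bar r_{0n}$, where $L$ is the operator of Lemma 3.2 for $B_0$. Then $\bar R_{0n}=0$.

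Suppose that $\bar R_{jn}=0$. The first equation determines $\tilde u_{jn}$. By the second, the condition $\bar R_{j+1,n}=0$ is an equation for $L\bar u_{jn}$ with known right side, and Lemma 3.2 solves it. This completes the induction.

By Borel's lemma there are smooth divergence-free fields $B^a$ and $u^a\in V$, depending smoothly on $(t,E)$, with these Taylor series. They solve (2.7) up to errors vanishing to infinite order at $(t,E)=(0,0)$. Let $B_0^E=B^a|_{t=0}$.

Now use the two equations in (2.7) alternately. Since $A_E^{-1}$ loses only one power of $E$, induction on $j$ shows that $\partial_t^j(B^E-B^a)$ and $\partial_t^j(u^E-u^a)$ are $O(E^l)$ at $t=0$, for all $l$ and in every $H^s$. So the limits in the statement are $j!B_{j0}$ and $j!u_{j0}$. Their bounds follow from the construction. ∎

## 6. Estimates for linear systems

Throughout this section $0\le E\le1$, and $B(t,x)$ is a smooth divergence-free field which is stable with constant $c_0$ and satisfies
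$$\|B(t)\|_{C^4}+\|\partial_tB(t)\|_{C^2}\le K .$$
Constants depend only on $K$ and $c_0$, and on $\varepsilon$ where indicated.

### 6.1. Space derivatives

**Lemma 6.1.** *Let $b,v,g,h$ be smooth, with $v(t)\in V$ and*
$$A_Ev=\mathbb P(B\cdot\nabla b+g),\qquad \partial_tb-\Delta b=B\cdot\nabla v+h.\tag{6.1}$$
*Put*
$$D=\|b\|_4+\sqrt E\,\|v\|_4,\qquad R=\|\partial_tb\|_1+\|b\|_3+\|v\|_1+\|g\|_3+\|h\|_1 .$$
*Then for every $\varepsilon>0$,*
$$\frac{d}{dt}\|b\|_3^2+cD^2\le C\|v\|_2\big(\|b\|_4+\|g\|_4\big)+C\|b\|_4\|h\|_2+C\|b\|_3^2,\tag{6.2}$$
$$\|v\|_2\le\varepsilon D+C_\varepsilon R,\tag{6.3}$$
$$\|v\|_1\le C\big(\|b\|_3+\|\partial_tb\|+\|g\|_2+\|h\|\big).\tag{6.4}$$

*Proof.* Apply $\partial^\alpha$, $|\alpha|\le3$, to (6.1). Pair the first equation with $\partial^\alpha v$ and the second with $\partial^\alpha b$, and add. The leading terms cancel:
$$(\partial^\alpha v,B\cdot\nabla\partial^\alpha b)+(\partial^\alpha b,B\cdot\nabla\partial^\alpha v)=0 .$$
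The commutator of $\partial^\alpha$ with $B\cdot\nabla$ maps $H^4$ to $H^1$ and $H^2$ to $H^{-1}$. Together with (2.8), this gives (6.2).

By (2.9),
$$\|\tilde v\|_1+\|\partial_zv\|_1\le C(\|b\|_3+\|g\|_2).\tag{6.5}$$
Since $G\ge c_0I$, we also have $c_0\|\nabla\bar v\|^2\le\|B\cdot\nabla\bar v\|^2$. Now $B\cdot\nabla\bar v=\partial_tb-\Delta b-h-B\cdot\nabla\tilde v$, and (6.4) follows.

It remains to prove (6.3). Fix $l\in\{1,2,3\}$ and let $w=\partial_lv$, $\gamma=\partial_l\operatorname{curl}b$. By (2.8) and (6.1),
$$-\partial_zw=B\cdot\nabla\gamma+E\Delta\operatorname{curl}w+r,\qquad \|r\|_1\le CR,\qquad \|B\cdot\nabla w\|\le CR.\tag{6.6}$$
Define
$$\Theta(x',z)=\int_0^z\big(G(x')-(B'\otimes B')(x',s)\big)\,ds,\qquad M=-\partial_i\Theta^{ij}\partial_j .$$
The symmetric matrix $\Theta$ is periodic, by the definition of $G$, and it is bounded in $C^4$. Integration by parts in $z$ gives the multiplier identity
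$$\int G^{ij}\partial_iw\cdot\partial_jw-\|B'\cdot\nabla'w\|^2=\int\partial_z\Theta^{ij}\,\partial_iw\cdot\partial_jw=-2(w,M\partial_zw).\tag{6.7}$$

Insert (6.6) on the right. The commutator of $M$ with $B\cdot\nabla$ is of second order and maps $H^1$ to $H^{-1}$. Therefore
$$|(w,M(B\cdot\nabla\gamma))|\le|(B\cdot\nabla w,M\gamma)|+C\|w\|_1\|\gamma\|_1\le CR\,\big(\|b\|_4+\|v\|_2\big).$$
The other two terms satisfy
$$|(w,Mr)|\le CR\|v\|_2,\qquad E|(w,M\Delta\operatorname{curl}w)|\le CE\|v\|_3\|v\|_4 .$$
By (6.5) and (6.6), $\|\partial_zw\|+\|B'\cdot\nabla'w\|\le CR$. Using $G\ge c_0I$ and summing over $l$, we obtain
$$\|v\|_2^2\le CR\,\big(R+\|b\|_4+\|v\|_2\big)+CE\|v\|_3\|v\|_4 .$$
Since $\|v\|_3\le C\|v\|_1^{1/3}\|v\|_4^{2/3}$, Young's inequality gives (6.3). ∎

By (6.3), the commutators in (6.2) are controlled by a small part of the dissipation and by $\|\partial_tb\|_1$. So one time derivative should be counted as three space derivatives. The highest time derivative requires a different argument.

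### 6.2. The highest time derivative

**Lemma 6.2.** *Assume in addition that $\|\bar F\|_{L^\infty}\le K\sqrt E$. Let $a,\xi,\rho,g,h$ be smooth, with $\operatorname{div}a=0$, $\xi(t)\in V$ and*
$$a=[B,\xi]+\rho,\qquad \partial_t\rho=\Delta a+h,\qquad A_E\partial_t\xi=N(B,a)+\mathbb Pg.\tag{6.8}$$
*Put*
$$\mathcal E=\|a\|^2+q(\xi,\xi)+2(\xi,\rho\times J-g)-(F,[\tilde\xi,\bar\xi]),$$
$$S=\|a\|+\|\xi\|_1+\|\rho\|+\|g\|+\|\partial_tg\|_{-1}+\|h\|_{-1},\qquad y=\|\tilde\xi\|+\|\rho\|_{-1}+\|g\|_{-1}.$$
*Then $|\mathcal E|\le CS^2$, and there is $c_1>0$ such that for every $\varepsilon>0$,*
$$\frac{d\mathcal E}{dt}+\|a\|_1^2\le CS^2,\tag{6.9}$$
$$\mathcal E\ge c_1\big(\|a\|^2+\|\xi\|^2\big)-\varepsilon S^2-C_\varepsilon y^2.\tag{6.10}$$

*Proof.* The bound $|\mathcal E|\le CS^2$ follows from (3.2). In this proof a dot denotes $\partial_t$, and $\ell=\rho\times J-g$.

*Step 1: proof of (6.9).* By (6.8),
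$$\dot a-\Delta a=[B,\dot\xi]+[\dot B,\xi]+h .$$
Pair this with $a$, pair the last equation in (6.8) with $\dot\xi$, and add. By (3.2), the terms $(a,[B,\dot\xi])$ cancel, and $(B,[a,\dot\xi])=q(\xi,\dot\xi)+(\dot\xi,\rho\times J)$. Thus
$$\frac12\frac d{dt}\|a\|^2+\|\nabla a\|^2+E\|\nabla\dot\xi\|^2=-q(\xi,\dot\xi)-(\dot\xi,\ell)+(a,[\dot B,\xi]+h).$$

The term $q(\xi,\dot\xi)$ is as strong as the dissipation, but it is almost a time derivative. Let $\dot q$ be the form obtained by differentiating the coefficients of $q$. By (3.4),
$$2q(\xi,\dot\xi)=\frac d{dt}q(\xi,\xi)-\dot q(\xi,\xi)-(F,[\xi,\dot\xi]).$$
We have no bound for the geostrophic part of $\dot\xi$, so we write
$$(F,[\xi,\dot\xi])=(F,[\xi,\partial_t\tilde\xi])+(F,[\tilde\xi,\partial_t\bar\xi])+(\bar F,[\bar\xi,\partial_t\bar\xi]).$$
In the middle term, and in $(\dot\xi,\ell)$, we move the time derivative onto the other factors. This gives
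$$\begin{aligned}\frac{d\mathcal E}{dt}+2\|\nabla a\|^2+2E\|\nabla\dot\xi\|^2={}&\dot q(\xi,\xi)-(\dot F,[\tilde\xi,\bar\xi])\\&+2(\xi,\dot\ell)+2(a,[\dot B,\xi]+h)\\&+(F,[\xi,\partial_t\tilde\xi])-(F,[\partial_t\tilde\xi,\bar\xi])\\&+(\bar F,[\bar\xi,\partial_t\bar\xi]).\end{aligned}$$

We estimate the four lines in turn. The first is at most $CS^2$, by (3.2) and (3.4). The equation for $\rho$ gives $\|\dot\ell\|_{-1}\le C(\|a\|_1+S)$, so the second line is at most $CS(\|a\|_1+S)$.

For the third line, (3.4) gives $|(F,[\eta,\zeta])|\le C\|\eta\|_1\|\zeta\|_{-1}$, and (2.9) gives
$$\|\partial_t\tilde\xi\|_{-1}\le C\|A_E\dot\xi\|\le C(\|a\|_1+S).$$
So this line is also at most $CS(\|a\|_1+S)$.

The last line is at most $C\sqrt E\,\|\xi\|_1\|\nabla\dot\xi\|\le E\|\nabla\dot\xi\|^2+CS^2$. Young's inequality now gives (6.9).

*Step 2: proof of (6.10).* Write $a=[B,\bar\xi]+\beta$ with $\beta=[B,\tilde\xi]+\rho$. Then $\|\beta\|\le CS$ and $\|\beta\|_{-1}\le Cy$. By (3.2) and (3.4),
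$$\big|\mathcal E-\|a\|^2-q(\bar\xi,\bar\xi)\big|\le CSy .$$
For $\zeta\in V_g$ let
$$Q(\zeta,\beta)=(1-c_1)\|[B,\zeta]+\beta\|^2+q(\zeta,\zeta)-c_1\|\zeta\|^2 .$$
By (3.3) and (2.5), we can fix $c_1\in(0,\frac12)$ so that $Q(\zeta,0)\ge c_1\|\zeta\|_1^2$. It is then enough to prove
$$Q(\zeta,\beta)\ge-\varepsilon\|\beta\|^2-C_\varepsilon\|\beta\|_{-1}^2,\tag{6.11}$$
uniformly over fields $B$ which are stable with constant $c_0$ and satisfy $\|B\|_{C^4}\le K$.

If (6.11) fails for some $\varepsilon$, there are $B_n,\zeta_n,\beta_n$ with
$$\|\zeta_n\|_1+\|\beta_n\|=1,\qquad Q_n(\zeta_n,\beta_n)+\varepsilon\|\beta_n\|^2+n\|\beta_n\|_{-1}^2<0 .$$
Then $\beta_n\rightharpoonup0$ in $L^2$. Along a subsequence, $B_n\to B$ in $C^2$, and $\zeta_n\to\zeta$ weakly in $H^1$ and strongly in $L^2$. Hence $q_n(\zeta_n,\zeta_n)\to q(\zeta,\zeta)$. Weak lower semicontinuity gives $Q(\zeta,0)\le0$, so $\zeta=0$.

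The displayed inequality now forces $\beta_n\to0$ and $[B_n,\zeta_n]\to0$ strongly in $L^2$. By (3.3) and (2.5), $\zeta_n\to0$ in $H^1$. This contradicts the normalization. ∎

## 7. Uniform estimates and passage to the limit

Write $B^{(j)}=\partial_t^jB$ and $u^{(j)}=\partial_t^ju$. Define
$$Y_m=\sum_{j=0}^m\|B^{(j)}\|_{3(m-j)}+\sum_{j=0}^{m-1}\|u^{(j)}\|_{3(m-j)-2}.$$

**Proposition 7.1.** *Let $m\ge4$, $0<E\le1$ and $T\le1$. Let $(B,u)$ be a smooth solution of (2.7) on $[0,T]$. Suppose that $B(t)$ is stable with constant $c_0/2$ and that $Y_{m-1}(t)\le K$ on $[0,T]$. Then*
$$\sup_{[0,T]}Y_m\le C\,(Y_m(0)+1),$$
*where $C$ depends only on $m$, $K$, $c_0$ and finitely many derivatives of $f$.*

*Proof.* Since $m-1\ge3$, the norms $\|B\|_9$, $\|\partial_tB\|_6$ and $\|u\|_7$ are bounded by $K$. Averaging the first equation in (2.7) gives $\bar F=-E\Delta\bar u$. So all the assumptions on $B$ in Section 6 hold.

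Give $\partial^\alpha B^{(j)}$ the *weight* $|\alpha|+3j$, and $\partial^\alpha u^{(j)}$ the weight $|\alpha|+3j+2$. Put $Y=Y_m+1$ and $s_j=3(m-j)$. Derivatives of weight at most $3m$ are bounded in $L^2$ by $Y$. Those of weight at most $3m-3$ are bounded in $L^2$ by a constant, and those of weight at most $3m-5$ are bounded in $L^\infty$ by a constant. Since $m\ge4$, we have the following rule.

> (P) If the weights of two derivatives add up to at most $3m+3$, then the one of smaller weight is bounded in $L^\infty$ by a constant.

*Step 1: the levels $j\le m-1$.* Let $Z=\partial^\alpha\partial_t^j$ with $|\alpha|\le s_j-3$. Then $b=ZB$ and $v=Zu$ satisfy (6.1) with
$$g=Z(B\cdot\nabla B)-B\cdot\nabla b+Zf,\qquad h=Z[B,u]-B\cdot\nabla v .$$
Apart from $Zf$, both are sums of products of two derivatives, each of weight at least $1$. The total weight is at most $3m-2$ in $g$ and at most $3m$ in $h$. By (P),
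$$\|g\|_3+\|h\|_1\le CY .$$

In $\|g\|_4$ and $\|h\|_2$ a factor of weight $3m+1$ may occur. Its partner then has weight $1$, so it is a first space derivative of $B$, and all $j$ time derivatives fall on the large factor. Put
$$d_j=\|B^{(j)}\|_{s_j+1},\qquad n_j=\|u^{(j)}\|_{s_j-1},\qquad D_j=d_j+\sqrt E\,\|u^{(j)}\|_{s_j+1},$$
where $d_j$ is defined also for $j=m$. Then
$$\|g\|_4\le C(d_j+Y),\qquad \|h\|_2\le C(n_j+Y),\qquad \|\partial_tb\|_1\le Cd_{j+1}.$$

Let $e_j=\sum_\alpha\|ZB\|_3^2$, which is comparable to $\|B^{(j)}\|_{s_j}^2$. Summing (6.2) and (6.3) over $\alpha$, we get
$$\frac{de_j}{dt}+cD_j^2\le C(n_j+Y)(D_j+Y),\qquad n_j\le\varepsilon D_j+C_\varepsilon(d_{j+1}+Y).$$
With $\varepsilon$ small, this yields
$$\frac{de_j}{dt}+c\,d_j^2\le C\,(d_{j+1}^2+Y^2).\tag{7.1}$$

*Step 2: the level $j=m$.* Let $a=B^{(m)}$ and $\xi=u^{(m-1)}$. Differentiating (2.7) in time shows that (6.8) holds with
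$$\rho=\Delta B^{(m-1)}+\rho_1,\qquad h=\partial_t\rho_1,\qquad \rho_1=\sum_{i=1}^{m-1}\binom{m-1}{i}\operatorname{curl}\big(u^{(m-1-i)}\times B^{(i)}\big),$$
$$g=\partial_t^mf+\sum_{i=1}^{m-1}\binom mi\operatorname{div}\big(B^{(i)}\otimes B^{(m-i)}\big).$$
The products under $\operatorname{curl}$ and $\operatorname{div}$ have total weight at most $3m$, and each factor has weight at most $3m-3$. Hence $\|\rho_1\|_{-1}+\|g\|_{-1}\le C$. After one more derivative in space or time, the total weight is at most $3m+3$ and each factor has weight at most $3m$. By (P), $S\le CY$.

Next, (2.9) and (P) give
$$\|\tilde\xi\|\le C\|\partial_t^{m-1}(B\cdot\nabla B+f)\|_1\le C\big(\|B^{(m-1)}\|_2+1\big).$$
Since $\|B^{(m-1)}\|\le K$, interpolation gives $y\le\varepsilon Y+C_\varepsilon$ for every $\varepsilon>0$. Lemma 6.2 therefore yields, for every $\varepsilon>0$,
$$\frac{d\mathcal E}{dt}+d_m^2\le CY^2,\qquad \mathcal E\ge c_1\big(\|B^{(m)}\|^2+\|u^{(m-1)}\|^2\big)-\varepsilon Y^2-C_\varepsilon.\tag{7.2}$$

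*Step 3: recovery of the velocity.* Apply (6.4) to the pairs $(b,v)$ of Step 1. The factors occurring in $\|g\|_2+\|h\|$ have weight at most $3m-1$. Such a factor is either $u^{(m-1)}$ itself, or a space derivative of some $B^{(j)}$ with $j\le m-1$, or a space derivative of some $u^{(j)}$ with $j\le m-2$. In the last two cases its $L^2$ norm is at most $\varepsilon Y+C_\varepsilon$, by interpolation with $Y_{m-1}\le K$. Using (P) and taking $\varepsilon$ small, we find
$$Y^2\le C\Big(\sum_{j<m}e_j+\|B^{(m)}\|^2+\|u^{(m-1)}\|^2+1\Big).\tag{7.3}$$

*Step 4: conclusion.* Let
$$\mathcal H=\sum_{j<m}\Lambda^je_j+\Lambda^m\mathcal E .$$
For $\Lambda$ large, the term $d_{j+1}^2$ in (7.1) is absorbed by the dissipation of the next level. Thus $d\mathcal H/dt\le CY^2$. Fix $\Lambda$, and then take $\varepsilon$ small in (7.2). By (7.3), $cY^2-C\le\mathcal H\le CY^2$. Gronwall's inequality completes the proof. ∎

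*Proof of existence in Theorem 2.1.* Take the data of Lemma 5.1, and let $Y_m^E$ be the norms of the corresponding viscous solution. Put $K=\lim_{E\to0}Y_3^E(0)+2$. For small $E$ we have $Y_3^E(0)\le K-1$, and $B_0^E$ is stable with constant $3c_0/4$.

Let $[0,T_E]\subset[0,1]$ be the largest interval on which the solution exists, satisfies $Y_3^E\le K$, and is stable with constant $c_0/2$. By Proposition 7.1 and Lemma 5.1, $Y_4^E\le M_0$ on this interval, with $M_0$ independent of small $E$. A time derivative raises weights by $3$, so
$$Y_3^E(t)\le Y_3^E(0)+CM_0t,\qquad \|B^E(t)-B_0^E\|_{C^1}\le CM_0t .$$
Together with the continuation criterion of Section 5, this shows that $T_E\ge T$ for some $T>0$ with the dependence stated in the theorem.

Now apply Proposition 7.1 successively with $m=5,6,\dots$. It bounds every $Y_m^E$ on the same interval $[0,T]$, uniformly for small $E$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty([0,T]\times\mathbb T^3)$. The limit solves (2.7) with $E=0$, has initial field $B_0$, and is stable with constant $c_0/2$. The pressure is recovered from (2.1). ∎

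## 8. Uniqueness

**Proposition 8.1.** *Let $(B,u)$ be a smooth solution of (2.1)–(2.3) on $[0,T]$ which is stable with constant $c_0/2$. Let $(B^*,u^*)$ be any smooth solution on $[0,T]$ with force $f+\psi$, where $\psi$ is smooth. Put $\sigma=\|\psi\|_{C^2([0,T];H^4)}$. Then*
$$\sup_{[0,T]}\big(\|B^*-B\|_3+\|u^*-u\|_1\big)\le C\big(\|B^*(0)-B(0)\|_3+\sigma\big),$$
*where $C$ depends on $c_0$, $T$ and finitely many derivatives of the two solutions.*

*Proof.* Put $b=B^*-B$, $v=u^*-u$, $a=\partial_tb$, and
$$Y=\|b\|_3+\|a\|+\|v\|_1+\sigma .$$
We use Section 6 with $E=0$. This is allowed because $\bar F=0$.

The pair $(b,v)$ satisfies (6.1) with
$$g=b\cdot\nabla B^*+\psi,\qquad h=[b,u^*]-v\cdot\nabla B .$$
Clearly $\|g\|_3+\|h\|_1\le CY$, $\|g\|_4\le C(\|b\|_4+Y)$ and $\|h\|_2\le C(\|v\|_2+Y)$. As in Step 1 of Proposition 7.1, (6.2) and (6.3) give the first of the following inequalities, and (6.4) gives the second:
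$$\frac d{dt}\|b\|_3^2\le C\big(\|a\|_1^2+Y^2\big),\qquad Y\le C\big(\|b\|_3+\|a\|+\|v\|+\sigma\big).\tag{8.1}$$

Next, (6.8) holds with $\xi=v$ and
$$\rho=\Delta b+[b,u^*],\qquad h=\partial_t[b,u^*],\qquad g=\partial_tB^*\cdot\nabla b+b\cdot\nabla\partial_tB^*+\partial_t\psi .$$
Here $S\le CY$, and by (2.9)
$$y\le C(\|b\|_2+\sigma)\le\varepsilon Y+C_\varepsilon(\|b\|+\sigma).$$
Consider $\mathcal H=\|b\|_3^2+\Lambda\mathcal E+\Lambda'\|b\|^2$. Choose first $\Lambda$ large, then $\varepsilon$ small, and then $\Lambda'$ large. By (8.1), (6.9), (6.10) and $\frac d{dt}\|b\|^2\le2Y^2$,
$$\frac{d\mathcal H}{dt}\le CY^2,\qquad cY^2-C\sigma^2\le\mathcal H\le CY^2 .$$
Gronwall's inequality gives $Y(t)\le CY(0)$.

It remains to bound $Y(0)$. By (2.9), $\|\tilde v\|_1\le C(\|b\|_3+\sigma)$. So $\beta=[B,\tilde v]+\rho$ satisfies $\|\beta\|\le C(\|b\|_3+\sigma)$. Since $a=[B,\bar v]+\beta$, averaging the last equation of (6.8) in $z$ gives
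$$L\bar v=\overline{N(B,\beta)+\mathbb Pg}.$$
By Lemma 3.2, $\|\bar v\|_1\le C(\|b\|_3+\sigma)$, and the same bound follows for $\|a\|$. Hence $Y(0)\le C(\|b(0)\|_3+\sigma)$. ∎

Taking $\psi=0$ proves the uniqueness assertion of Theorem 2.1.

*Proof of Theorem 2.2.* The viscous solutions of Section 7 exist on $[0,T]$, and all their derivatives are bounded uniformly in $E$. Each of them solves (2.1)–(2.3) with the additional force $\psi=E\Delta u^E$. So Proposition 8.1 and Lemma 5.1 give the bound $CE$. By the uniform bounds and interpolation, the whole family converges in $C^\infty$. ∎

## 9. Extension to a plane layer

Let $\mathcal R(x',z)=(x',-z)$. We call a vector field $v$ *even* if $v\circ\mathcal R=\mathcal Rv$, and *odd* if $v\circ\mathcal R=-\mathcal Rv$. For a scalar $\theta$ which is odd in $z$, the buoyancy force $f=\theta e$ is even and has $\bar f=0$.

**Corollary 9.1.** *In Theorem 2.1, suppose that $f$ is even and that $B_0$ is even or odd. Then the solution restricts to a smooth solution in the layer $\mathbb T^2\times[0,\frac12]$, with $u_3=0$ on the walls. If $B_0$ is even, it satisfies the perfectly conducting conditions $B_3=0$, $\partial_zB'=0$ there. If $B_0$ is odd, it satisfies the vertical field conditions $B'=0$, $\partial_zB_3=0$.*

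*Proof.* For either sign, the system is invariant under
$$(B,u,p)\mapsto(\pm\mathcal RB\circ\mathcal R,\ \mathcal Ru\circ\mathcal R,\ p\circ\mathcal R).$$
By uniqueness, $u$ is even and $B$ keeps the parity of $B_0$. The boundary conditions follow from parity and periodicity. ∎
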